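\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}

\title{An Erd\H{o}s--Stone Theorem for Triple Systems\\ Without a Long Twin Cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We exhibit one triple system $O_7$, an analogue of an odd cycle, such that every Tur\'an problem in which $O_7$ is forbidden can be solved asymptotically. The Tur\'an density is always $\frac49(1-\frac1k)$ for an explicit $k\in\{1,2,\dots,\infty\}$. For $2\le k<\infty$ we describe all nearly extremal constructions and show that the stability number is $1$ or $\infty$. At density $2/9$ it is infinite exactly when the crossed blowup of Hou, Li, Liu, Mubayi and Zhang is allowed.

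It follows that the jump conjecture of Erd\H{o}s holds at every density, including $2/9$, for $O_7$-free triple systems. We do not decide whether $2/9$ is a jump for all triple systems.
\end{abstract}

\section{Introduction}

\subsection{Tur\'an density and stability}

We identify a $3$-graph with its set of edges. For a family $\mathcal F$ of $3$-graphs, each having at least one edge, let $\mathrm{ex}(n,\mathcal F)$ be the largest size of an $\mathcal F$-free $3$-graph on $n$ vertices, and let $\pi(\mathcal F)=\lim \mathrm{ex}(n,\mathcal F)/\binom n3$. The \emph{stability number} $\xi(\mathcal F)$ is the least $t$ for which one can choose $t$ constructions on each number of vertices so that the following holds: every $n$-vertex $\mathcal F$-free $3$-graph with $(1-o(1))\mathrm{ex}(n,\mathcal F)$ edges differs from a copy of one of them in $o(n^3)$ edges. If no $t$ works, then $\xi(\mathcal F)=\infty$.

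For graphs, the theorems of Erd\H{o}s--Stone and Erd\H{o}s--Simonovits~\cite{ES46,SI68} show that every Tur\'an density has the form $1-1/k$, and that the stability number is $1$ whenever the density is positive. Triple systems behave very differently. Their Tur\'an densities fill intervals~\cite{LP26}, and every finite stability number occurs~\cite{LMR}. Hou, Li, Liu, Mubayi and Zhang~\cite{HLLMZ} introduced the \emph{crossed blowup} and used it to build finite families with $\xi=\infty$. One of these has the smallest positive density, $2/9$. Li and Liu~\cite{LL26} later found a single $3$-graph with infinite stability number.

We show that forbidding one fixed $3$-graph restores a theory like the one for graphs, at all densities, while still allowing infinitely many extremal constructions.

\begin{definition}
A twin path of length $\ell$ from $v_0$ to $v_\ell$ consists of vertices $v_0,\dots,v_\ell$, disjoint pairs $e_1,\dots,e_\ell$ of further vertices, and the edges $e_i\cup\{v_{i-1}\}$ and $e_i\cup\{v_i\}$ for $i\in[\ell]$. The twin cycle $O_\ell$ consists of an edge $abc$, a twin path of length $\ell$ from $a$ to $b$, and a twin path of length $\ell$ from $a$ to $c$, with no other vertices in common.
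\end{definition}

Thus $O_\ell$ has $6\ell+1$ vertices and $4\ell+1$ edges. In the same construction for graphs, each $e_i$ is a single vertex and one path joins the two ends of an edge, which gives $C_{2\ell+1}$. Removing one of the two paths from $O_1$ leaves the generalized triangle, whose density is $2/9$ by the work of Bollob\'as~\cite{BO74} and Frankl and F\"uredi~\cite{FF83}.

A \emph{homomorphism} is a map between vertex sets that sends edges to edges. A $3$-graph is \emph{$\mathcal F$-hom-free} if no member of $\mathcal F$ has a homomorphism to it. Equivalently, all of its blowups are $\mathcal F$-free. Let
\[
J_k=\{\{0,i,j\}\colon 1\le i<j\le k\}
\quad\text{and}\quad
k(\mathcal F)=\sup\{k\ge1\colon J_k\text{ is $\mathcal F$-hom-free}\}.
\]
So $J_1$ has no edges, $J_2$ is one edge, and $J_3=K_4^-$.

\begin{definition}
Let $k\ge2$.
\begin{enumerate}[label=(\alph*)]
\item A Tur\'an $k$-star on $n$ vertices is a $3$-graph with a vertex partition $A\cup B$, where $|A|=\lfloor n/3\rfloor$, such that every edge meets $A$ exactly once and the link of each $a\in A$ is a balanced complete $k$-partite graph on $B$. The partition of $B$ may depend on $a$.
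\item For $2\le j\le k$, the vertices of $\Gamma_{k,j}$ are $a$, $a'$ and the $k+j$ cells
\[
(1,1),\dots,(k,k),\qquad (1,2),\dots,(j-1,j),(j,1).
\]
Two cells form an edge with $a$ if their first coordinates differ, and an edge with $a'$ if their second coordinates differ. There are no other edges.
\end{enumerate}
\end{definition}

The $3$-graph $\Gamma_{2,2}$ is the crossed blowup $\{134,234\}\boxplus\{3,4\}$ from~\cite{HLLMZ}.

\begin{theorem}\label{THM:main}
Let $\mathcal F$ be a finite or infinite family of $3$-graphs that contains $O_\ell$ for some $\ell\ge7$, and let $k=k(\mathcal F)$. Then the following statements hold.
\begin{enumerate}[label=(\alph*)]
\item We have $\pi(\mathcal F)=\frac49\left(1-\frac1k\right)$, where $1/\infty=0$.
\item If $2\le k<\infty$, then every $n$-vertex $\mathcal F$-free $3$-graph with $(1-o(1))\mathrm{ex}(n,\mathcal F)$ edges differs from a Tur\'an $k$-star in $o(n^3)$ edges.
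\item If $2\le k<\infty$, then $\xi(\mathcal F)=\infty$ when one of $\Gamma_{k,2},\dots,\Gamma_{k,k}$ is $\mathcal F$-hom-free, and $\xi(\mathcal F)=1$ otherwise.
\end{enumerate}
\end{theorem}

\noindent\textbf{Remarks.}
\begin{itemize}
\item Suppose that a set $A$ meets every edge of $\mathcal H$ exactly once. Then the ends of the image of a twin path are either both in $A$ or both outside $A$, so $\mathcal H$ is $O_\ell$-hom-free. Hence, for every $k\ge2$, the pair $\{O_7,J_{k+1}\}$ has density $\frac49(1-\frac1k)$ and infinite stability number. In particular $\pi(\{O_7,K_4^-\})=2/9$.
\item Liu, Mubayi and Reiher~\cite{LMR} asked for a finite family of density $2/9$ that is not stable, and~\cite{HLLMZ} obtained one from $\Gamma_{2,2}$. By~(c), among families containing $O_7$ this is the only cause of instability at $2/9$.
\end{itemize}

\subsection{Lagrangians}

For a $3$-graph $\mathcal H$ put $p_{\mathcal H}(x)=\sum_{uvw\in\mathcal H}x_ux_vx_w$. The \emph{Lagrangian} $\lambda(\mathcal H)$ is the maximum of $p_{\mathcal H}$ over nonnegative vectors with sum $1$. Let $\omega(\mathcal H)$ be the largest $k$ with $J_k\subset\mathcal H$, that is, the largest order of a clique in a link. Theorem~\ref{THM:main} rests on the following formula of Motzkin--Straus type.

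\begin{theorem}\label{THM:lagrangian}
Every $O_7$-hom-free $3$-graph $\mathcal H$ with at least one edge satisfies
\[
\lambda(\mathcal H)=\frac{2}{27}\left(1-\frac1{\omega(\mathcal H)}\right).
\]
In particular, if $k\ge2$ and $\mathcal H$ is also $J_{k+1}$-free and has $n$ vertices, then $|\mathcal H|\le\frac2{27}(1-\frac1k)n^3$. When $3k\mid n$, equality holds exactly for the Tur\'an $k$-stars.
\end{theorem}

\subsection{Jumps}

A number $\alpha\in[0,1)$ is a \emph{jump} for a class of $3$-graphs if there is $c>0$ with the following property. For all $\epsilon>0$ and $m\ge3$, every sufficiently large member of the class with density at least $\alpha+\epsilon$ has an $m$-vertex subgraph of density at least $\alpha+c$.

For the class of all $3$-graphs, Erd\H{o}s~\cite{ER64} proved that every $\alpha<2/9$ is a jump, and he conjectured the same for all $\alpha$. Frankl and R\"odl~\cite{FR84} disproved this. Baber and Talbot~\cite{BT11} found further intervals of jumps, and Liu and Mubayi~\cite{LM26} showed that $4/9$ is a non-jump. Erd\H{o}s offered a separate prize for the value $r!/r^r$ in uniformity $r$. Gu gave a construction showing that it is a non-jump for $r\ge5$ (see~\cite{GS26}). To our knowledge the value $2/9$ for triple systems remains undecided. Our result on it is partial.

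\begin{corollary}\label{COR:jump}
Every $\alpha\in[0,1)$ is a jump for the class of $O_7$-free $3$-graphs. For $\alpha=2/9$ one may take $\alpha+c=8/27$.
\end{corollary}

Section~\ref{SEC:prelim} collects the tools. In Section~\ref{SEC:poly} we solve an optimization problem in at most four variables. In Section~\ref{SEC:lagrangian} we reduce Theorem~\ref{THM:lagrangian} to that problem. Section~\ref{SEC:main} contains the proofs of Theorem~\ref{THM:main} and Corollary~\ref{COR:jump}.

\section{Preliminaries}\label{SEC:prelim}

We write $L(v)=\{uw\colon uvw\in\mathcal H\}$ for the link of a vertex and $N(u,v)=\{w\colon uvw\in\mathcal H\}$ for the neighborhood of a pair. A vertex set is \emph{independent} if it contains no edge. Given nonnegative vertex weights $x$, we put $x(S)=\sum_{v\in S}x_v$ for a set $S$ and $e_x(G)=\sum_{uv\in G}x_ux_v$ for a graph $G$. We use the following known results.

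\begin{theorem}[Motzkin--Straus~\cite{MS65}]\label{THM:MS}
If $G$ is a $K_{k+1}$-free graph on $S$, then $e_x(G)\le\frac12(1-\frac1k)x(S)^2$.
\end{theorem}

\begin{lemma}[see~\cite{FR84}]\label{LEM:KKT}
If $x$ attains $\lambda(\mathcal H)$, then $e_x(L(v))=3\lambda(\mathcal H)$ whenever $x_v>0$.
\end{lemma}

\begin{theorem}[Erd\H{o}s~\cite{ER64}; the removal lemma~\cite{GO07,NRS06,RS06}]\label{THM:removal}
Let $F$ and $G$ be fixed $3$-graphs such that $F$ has a homomorphism to $G$. Then every $n$-vertex $F$-free $3$-graph contains $o(n^{v(G)})$ copies of $G$, and it can be made $G$-free by deleting $o(n^3)$ edges.
\end{theorem}

\begin{theorem}[Erd\H{o}s--Simonovits~\cite{SI68}]\label{THM:ES}
An $n$-vertex $K_{k+1}$-free graph with $(1-\frac1k-o(1))\frac{n^2}{2}$ edges differs from a balanced complete $k$-partite graph in $o(n^2)$ edges.
\end{theorem}

The next lemma is where $O_7$ enters. Counting edge-disjoint links is an idea taken from the study of cancellative triple systems~\cite{KM04}.

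\begin{lemma}\label{LEM:partition}
Let $\mathcal H$ be $O_7$-hom-free, and let $x$ be a nonnegative vector with sum $1$ such that $e_x(L(v))>1/10$ for every vertex $v$. Then $V(\mathcal H)$ has a partition into at most four independent sets such that every neighborhood $N(u,v)$ lies inside one of them.
\end{lemma}

\begin{proof}
Let $R$ be the graph on $V(\mathcal H)$ in which two vertices are adjacent if their links have a common edge. Each $N(u,v)$ is a clique of $R$. All pairs together have weight at most $1/2$, so five links cannot be pairwise disjoint. Thus $R$ has no independent set of size five. It follows that $R$ has at most four components. It also follows that each component has diameter at most seven, since an induced path with eight edges contains five independent vertices.

Suppose that an edge $abc$ of $\mathcal H$ lies in one component. Take paths in $R$ from $a$ to $b$ and from $a$ to $c$ with at most seven steps, and repeat vertices until both sequences have exactly seven steps. Consecutive terms have a common link edge; for a repeated vertex this holds because its link is nonempty. This gives a homomorphism from $O_7$ to $\mathcal H$, a contradiction. So the components of $R$ form the required partition.
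\end{proof}

\section{A cubic polynomial}\label{SEC:poly}

Let $m\le4$. Suppose that we are given nonnegative numbers $b_{ij}$ for the ordered pairs of distinct elements of $[m]$, and nonnegative numbers $t_{ijl}$ for the unordered triples. We call
\[
Q(y)=\sum_{i\ne j}b_{ij}y_iy_j^2+4\sum_{i<j<l}t_{ijl}y_iy_jy_l
\]
\emph{admissible} if, for all distinct indices,
\begin{align}
b_{ij}+b_{ji}+\sum_{l\ne i,j}t_{ijl}&\le1,\label{EQ:pair}\\
b_{ij}+b_{i'j}\le\frac85,\qquad\sum_{i\ne j}b_{ij}&\le2.\label{EQ:inner}
\end{align}

\begin{proposition}\label{PROP:poly}
Let $Q$ be admissible, and let $0<y_1\le\dots\le y_m$ have sum $1$. Suppose that $\partial_iQ(y)=3Q(y)\ge4/9$ for every $i$. Then $Q(y)=4/27$, and one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item $m=2$, $y=(1/3,2/3)$ and $b_{12}=1$.
\item $m=3$, $y=(1/3,1/3,1/3)$ and $t_{123}=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
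Write $Q=Q(y)$, $C=y_m$ and $s=1-C$. Since $Q\ge4/27$, we have $m\ge2$. From $y_i^2\le2Cy_i$, $4y_iy_j\le2C(y_i+y_j)$ and~\eqref{EQ:pair} we get
\[
\frac49\le\partial_mQ\le2C\sum_{i<m}y_i\Big(b_{mi}+b_{im}+\sum_{j\ne i,m}t_{ijm}\Big)\le2Cs.
\]
Hence
\begin{equation}\label{EQ:C}
Cs\ge\frac29\qquad\text{and}\qquad\frac13\le C\le\frac23.
\end{equation}
We will also use the identity
\begin{equation}\label{EQ:delta}
\left(\tfrac23-\delta\right)^2\left(\tfrac13+\delta\right)=\tfrac4{27}-\delta^2(1-\delta).
\end{equation}

If $m=2$, then $Q\le y_1y_2^2\le4/27$, and equality forces~(a).

\medskip
\noindent\textbf{Case 1}: $m=3$.

Write $A=y_1$, $B=y_2$ and $t=t_{123}$. Note that $AB^2\le4s^3/27$ and $1-s^3=C(C^2+3Cs+3s^2)$.

Suppose first that $C\le s$. By~\eqref{EQ:pair},
\[
Q\le t\cdot4ABC+(1-t)(AB^2+C^2s).
\]
Moreover,
\[
\frac4{27}-AB^2-C^2s\ge\frac{C}{27}\left(4C^2-15Cs+12s^2\right)=\frac C{27}\left(4(s-C)^2+s(8s-7C)\right)>0.
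\]
Since $4ABC\le4/27$, this forces~(b) and $Q=4/27$.

Now suppose that $C>s$. We show that $Q<4/27$, which is a contradiction. Put $\beta_i=1-b_{i3}$ for $i=1,2$. Then $0\le b_{3i}\le\beta_i-t$ by~\eqref{EQ:pair}, and $\beta_1+\beta_2\ge2/5$ by~\eqref{EQ:inner}. Therefore
\[
Q\le AB^2+C^2s-C\big[A(C-A)(\beta_1-t)+B(C-B)(\beta_2-t)+(Cs-4AB)t\big].
\]
Here $B(C-B)-A(C-A)=(B-A)(C-s)\ge0$ and $Cs-4AB\ge s(C-s)$. Also $(\beta_1-t)+(\beta_2-t)+2t\ge2/5$. So
\[
Q\le AB^2+C^2s-\frac{2C}{5}\min\left\{A(C-A),\ \frac{s(C-s)}2\right\}.
\]

If the minimum is the second term, then
\[
\frac4{27}-Q\ge\frac{C}{135}\left(20C^2-48Cs+33s^2\right)>0,
\]
because $48^2<4\cdot20\cdot33$.

If the minimum is the first term, write $C=2/3-\delta$, where $0\le\delta<1/6$. Since $A\le s/2$ and $C\le2s$,
\[
B^2+\tfrac25AC=s^2-A\left(2s-A-\tfrac25C\right)\le s^2-\tfrac7{10}As.
\]
Furthermore, $s^2-\frac25C^2=-\frac1{15}+\frac65\delta+\frac35\delta^2\le\frac9{10}\delta$. Together with~\eqref{EQ:delta} this gives
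\[
\frac4{27}-Q\ge(1-\delta)\delta^2-\frac9{10}\delta A+\frac7{10}sA^2.
\]
We have $s(1-\delta)\ge1/3$, so $4\cdot\frac7{10}s(1-\delta)>(\frac9{10})^2$. As $A>0$, the right-hand side is positive.

\medskip
\noindent\textbf{Case 2}: $m=4$.

We show that this case cannot occur. Adding the four partial derivatives and applying~\eqref{EQ:pair} gives
\[
\frac{16}9\le\sum_i\partial_iQ\le4\sum_{i<j}y_iy_j+\sum_{i\ne j}b_{ij}y_j(y_j-2y_i)=2-\sum_jD_j,
\]
where
\[
D_j=y_j\Big(2y_j-\sum_{i\ne j}b_{ij}(y_j-2y_i)\Big).
\]
So it suffices to prove that $D:=\sum_jD_j>2/9$.

Write $\sigma=y_1+y_2$ and $B=y_3$. In the sum defining $D_j$, only terms with $i<j$ can be positive. Hence
\[
D_1+D_2\ge2y_1^2+y_2^2\ge\tfrac23\sigma^2.
\]
For $j\in\{3,4\}$, consider $b_{1j}(y_j-2y_1)+b_{2j}(y_j-2y_2)$. If $y_j\le2y_2$, it is at most $y_j$. Otherwise, by~\eqref{EQ:inner}, it is at most $(y_j-2y_1)+\frac35(y_j-2y_2)\le\frac85y_j-\frac65\sigma$. Consequently,
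\begin{equation}\label{EQ:Dj}
D_j\ge\min\left\{y_j^2,\ \tfrac25y_j^2+\tfrac65\sigma y_j\right\}
\end{equation}
holds for $j=3$, and it holds for $j=4$ if $C\le2B$. The minimum equals $y_j^2$ exactly when $y_j\le2\sigma$.

\smallskip
\noindent\textbf{Case 2.1}: $C>2B$.

The numbers $C-2y_i$ for $i=1,2,3$ are positive and nonincreasing. The partial sums of $b_{14},b_{24},b_{34}$ are at most $1$, $\frac85$ and $2$. So the sum in $D_4$ is at most its value for the coefficients $1,\frac35,\frac25$, and
\[
D_4\ge C\left(2y_1+\tfrac65y_2+\tfrac45B\right)\ge\tfrac45Cs+\tfrac25C\sigma.
\]
Using $C>2B$ and~\eqref{EQ:C}, we obtain
\[
D>\tfrac45Cs+\tfrac25\left(2B\sigma+B^2+\sigma^2\right)=\tfrac45Cs+\tfrac25s^2\ge\tfrac8{45}+\tfrac2{45}=\tfrac29.
\]

\noindent\textbf{Case 2.2}: $C\le2B$ and $B<2\sigma$.

If $C\le2\sigma$, then~\eqref{EQ:Dj} and the Cauchy--Schwarz inequality give $D\ge\frac23\sigma^2+B^2+C^2\ge\frac27$. Otherwise they give
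\[
D\ge\tfrac23\sigma^2+B^2+\tfrac25C^2+\tfrac65\sigma C\ge\tfrac15+\tfrac65\sigma C>\tfrac15+\tfrac1{30}>\tfrac29,
\]
where we used $\sigma>B/2\ge C/4$ and $C\ge1/3$.

\smallskip
\noindent\textbf{Case 2.3}: $C\le2B$ and $B\ge2\sigma$.

Now $h:=B+C=1-\sigma$ is at least $4/5$. Write $C=h(\frac23-\delta)$ and $B=h(\frac13+\delta)$, where $0\le\delta\le1/6$. The terms of $Q$ involving only $y_3$ and $y_4$ add up to at most $BC^2$. The other terms add up to at most $y_1\partial_1Q+y_2\partial_2Q=3\sigma Q$. Thus $BC^2\ge\frac4{27}(1-3\sigma)$, and~\eqref{EQ:delta} yields
\[
\tfrac{32}{75}\delta^2\le h^3\delta^2(1-\delta)\le\tfrac4{27}\left(h^3-1+3\sigma\right)\le\tfrac49\sigma^2.
\]
Hence $\delta\le\frac{11}{10}\sigma$. Also
\[
B^2+C^2=h^2\left(\tfrac59-\tfrac23\delta+2\delta^2\right)\ge\tfrac59(1-2\sigma)-\tfrac23\delta.
\]
By~\eqref{EQ:Dj},
\[
D\ge\tfrac25(B^2+C^2)+\tfrac65\sigma h\ge\tfrac29+\sigma\left(\tfrac{24}{25}-\tfrac49-\tfrac{22}{75}\right)>\tfrac29.\qedhere
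\]
\end{proof}

\section{Proof of Theorem~\ref{THM:lagrangian}}\label{SEC:lagrangian}

From now on $\kappa=1-1/k$. We first attach an admissible polynomial to the partition from Lemma~\ref{LEM:partition}.

\begin{lemma}\label{LEM:reduction}
Let $k\ge2$, let $\mathcal H$ be $J_{k+1}$-free, and let $x$ be a positive vector with sum $1$. Let $U_1,\dots,U_m$, with $m\le4$, be a partition of $V(\mathcal H)$ into nonempty independent sets such that every $N(u,v)$ lies inside one of them. Put $y_i=x(U_i)$. Define $b_{ij}$ and $t_{ijl}$ by requiring that
\begin{itemize}
\item the edges with one vertex in $U_i$ and two in $U_j$ have total weight $\frac\kappa2b_{ij}y_iy_j^2$, and
\item the edges meeting $U_i$, $U_j$ and $U_l$ have total weight $2\kappa\,t_{ijl}y_iy_jy_l$.
\end{itemize}
Then the corresponding polynomial $Q$ is admissible, $2\kappa\,t_{ijl}\le1$, and
\begin{equation}\label{EQ:transfer}
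p_{\mathcal H}(x)=\frac\kappa2Q(y),\qquad\frac1{y_i}\sum_{u\in U_i}x_ue_x(L(u))=\frac\kappa2\,\partial_iQ(y).
\end{equation}
\end{lemma}

\begin{proof}
The first identity holds because the parts are independent. After multiplication by $y_i$, both sides of the second identity count the weight of each edge once for each of its vertices in $U_i$.

Fix $i\ne j$. For $l\in[m]$, let $a_ly_iy_j$ be the total weight of the pairs $(u,v)\in U_i\times U_j$ with $\emptyset\ne N(u,v)\subset U_l$. Then $\sum_la_l\le1$. For $l\ne i,j$, every such pair has a neighborhood of weight at most $y_l$, so
\[
t_{ijl}\le2\kappa\,t_{ijl}\le a_l.
\]
For $u\in U_i$, let $S_u=\{v\in U_j\colon\emptyset\ne N(u,v)\subset U_j\}$. Every edge of $L(u)[U_j]$ lies inside $S_u$, and $L(u)$ is $K_{k+1}$-free. By Theorem~\ref{THM:MS},
\[
e_x(L(u)[U_j])\le\frac\kappa2x(S_u)^2\le\frac\kappa2y_j\,x(S_u).
\]
Multiplying by $x_u$ and summing gives $b_{ij}\le a_j$. In the same way $b_{ji}\le a_i$. This proves~\eqref{EQ:pair}.

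For~\eqref{EQ:inner}, note that $\frac\kappa2b_{ij}y_j^2$ is the weighted average of $e_x(L(u)[U_j])$ over $u\in U_i$. Vertices in different parts have edge-disjoint links, and the pairs inside $U_j$ have weight at most $y_j^2/2$. Hence $\sum_{i\ne j}b_{ij}\le1/\kappa$. This is at most $2$, and it is at most $3/2$ when $k\ge3$.

It remains to prove the bound $8/5$ when $k=2$. For $u\in U_i$ and $u'\in U_{i'}$, the graphs $L(u)$ and $L(u')$ are triangle-free. Their union is therefore $K_6$-free, as the Ramsey number $R(3,3)$ equals $6$. Theorem~\ref{THM:MS} and averaging give $\frac14(b_{ij}+b_{i'j})\le\frac25$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:lagrangian}]
Let $k=\omega(\mathcal H)\ge2$. Give weight $1/3$ to the center of a copy of $J_k$ and weight $2/(3k)$ to each of its other vertices. This shows that $\lambda(\mathcal H)\ge2\kappa/27$.

Let $x$ attain $\lambda(\mathcal H)$, and pass to the subgraph induced by its support. By Lemma~\ref{LEM:KKT}, every link has weight $3\lambda(\mathcal H)\ge1/9$. So Lemmas~\ref{LEM:partition} and~\ref{LEM:reduction} apply, and~\eqref{EQ:transfer} gives $\partial_iQ(y)=3Q(y)\ge4/9$ for all $i$. By Proposition~\ref{PROP:poly}, $Q(y)=4/27$. Thus $\lambda(\mathcal H)=2\kappa/27$.

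For the second assertion, let $k\ge2$ be any integer such that $\mathcal H$ is $J_{k+1}$-free. Evaluating $p_{\mathcal H}$ at the uniform vector gives $|\mathcal H|\le2\kappa n^3/27$. Suppose that $3k\mid n$. Every Tur\'an $k$-star is $O_7$-hom-free and $J_{k+1}$-free, and it attains this bound.

Conversely, if $\mathcal H$ attains the bound, then the uniform vector is optimal, and the argument above applies to it. In case~(a) of Proposition~\ref{PROP:poly} we have $b_{21}=0$, so every edge meets $U_1$ exactly once. Since $b_{12}=1$, every vertex of $U_1$ has a $K_{k+1}$-free link with $\kappa|U_2|^2/2$ edges. By Tur\'an's theorem, $\mathcal H$ is a Tur\'an $k$-star. In case~(b), the inequality $2\kappa\,t_{123}\le1$ forces $k=2$. Then $\mathcal H$ is the balanced complete $3$-partite $3$-graph, which is a Tur\'an $2$-star.
\end{proof}

\section{Tur\'an density and stability}\label{SEC:main}

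Let $\mathcal F$ and $k=k(\mathcal F)$ be as in Theorem~\ref{THM:main}. Repeating vertices along the twin paths gives a homomorphism from $O_\ell$ to $O_7$, and $O_7$ has finitely many homomorphic images. If $k<\infty$, then some member of $\mathcal F$ has a homomorphism to $J_{k+1}$. So Theorem~\ref{THM:removal} gives the following.

\begin{lemma}\label{LEM:clean}
By deleting $o(n^3)$ edges, every $n$-vertex $\mathcal F$-free $3$-graph can be made $O_7$-hom-free and, if $k<\infty$, also $J_{k+1}$-free.
\end{lemma}

\subsection{Proofs of Theorem~\ref{THM:main}~(a) and Corollary~\ref{COR:jump}}

\begin{proof}[Proof of Theorem~\ref{THM:main}~(a)]
Lemma~\ref{LEM:clean} and Theorem~\ref{THM:lagrangian} give $\mathrm{ex}(n,\mathcal F)\le(2\kappa/27+o(1))n^3$. This includes $k=1$, where a $J_2$-free $3$-graph has no edges. For every finite $j\le k$, the blowups of $J_j$ are $\mathcal F$-free, so $\pi(\mathcal F)\ge\frac49(1-\frac1j)$.
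\end{proof}

\begin{proof}[Proof of Corollary~\ref{COR:jump}]
Since $\pi(O_7)=4/9$, there is nothing to prove for $\alpha\ge4/9$. Otherwise choose $k\ge1$ with
\[
\tfrac49\left(1-\tfrac1k\right)\le\alpha<\beta:=\tfrac49\left(1-\tfrac1{k+1}\right).
\]
Given $m$, let $F$ be the blowup of $J_{k+1}$ in which the center is replaced by $(k+1)m$ vertices and every other vertex by $2m$ vertices. Its density is at least $\beta$, so by averaging it has an $m$-vertex subgraph of density at least $\beta$. By Theorem~\ref{THM:main}~(a), $\pi(\{O_7,F\})\le\alpha$. Hence every large $O_7$-free $3$-graph of density at least $\alpha+\epsilon$ contains $F$.
\end{proof}

\subsection{Proof of Theorem~\ref{THM:main}~(b)}

\begin{proof}
Take any sequence of $\mathcal F$-free $3$-graphs $\mathcal H$ with $n\to\infty$ vertices and $(2\kappa/27-o(1))n^3$ edges. It is enough to prove the conclusion along a subsequence. By Lemma~\ref{LEM:clean}, we may assume that $\mathcal H$ is $O_7$-hom-free and $J_{k+1}$-free.

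The quantity $|\mathcal H|-2\kappa\,v(\mathcal H)^3/27$ equals $-o(n^3)$. By Theorem~\ref{THM:lagrangian}, it stays nonpositive when vertices are deleted. Deleting a vertex of degree less than $(2\kappa/9-\epsilon)v(\mathcal H)^2$ increases it by at least $\epsilon\,v(\mathcal H)^2-O(n)$. So, if $\epsilon\to0$ slowly enough, repeated deletion of such vertices stops after $o(n)$ steps. We may therefore assume that every degree is at least $(2\kappa/9-o(1))n^2$.

Apply Lemmas~\ref{LEM:partition} and~\ref{LEM:reduction} with uniform weights. Pass to a subsequence on which $m$ is constant and all $y_i$, $b_{ij}$ and $t_{ijl}$ converge. The limiting polynomial is admissible. By~\eqref{EQ:transfer}, it satisfies $Q(y)=4/27$ and $\partial_iQ(y)\ge4/9$ for all $i$. Since $\sum_iy_i\partial_iQ=3Q$, we have $\partial_iQ(y)=4/9$ whenever $y_i>0$. After discarding the indices with $y_i=0$ and relabeling, we can apply Proposition~\ref{PROP:poly}.

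In both of its cases $|U_1|=(1/3+o(1))n$, and all but $o(n^3)$ edges meet $U_1$ exactly once. Change $U_1$ by $o(n)$ vertices to get a set $A$ of size $\lfloor n/3\rfloor$, and let $B$ be its complement. The graphs $L(a)[B]$ with $a\in A$ are $K_{k+1}$-free, so each has at most $\kappa|B|^2/2$ edges. Their average size is $\kappa|B|^2/2-o(n^2)$. By Theorem~\ref{THM:ES}, all but $o(n)$ of them differ from a balanced complete $k$-partite graph in $o(n^2)$ edges. Hence $\mathcal H$ differs from a Tur\'an $k$-star in $o(n^3)$ edges.
\end{proof}

\subsection{Proof of Theorem~\ref{THM:main}~(c)}

\begin{proof}
Suppose first that $\Gamma_{k,j}$ is $\mathcal F$-hom-free. As in~\cite{HLLMZ}, we move along a segment of optimal weights. We ignore rounding. Let $\theta\in[0,1/2]$ and $z=2n/(3k)$. Let $\mathcal H_\theta$ be the blowup of $\Gamma_{k,j}$ with the following part sizes:
\begin{itemize}
\item $n/6$ for each of $a$ and $a'$;
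\item $(1-\theta)z$ for the cells $(i,i)$ with $i\le j$, and $z$ for those with $i>j$;
\item $\theta z$ for each of the $j$ remaining cells.
\end{itemize}
Then $\mathcal H_\theta$ is $\mathcal F$-free and has $(2\kappa/27-o(1))n^3$ edges.

Put $q(\mathcal H)=n^{-4}\sum_{\{u,v\}}|N(u,v)|^2$. Changing $\delta n^3$ edges changes $q$ by at most $6\delta$. In $\mathcal H_\theta$, the pairs that meet the part of $a$ or of $a'$ contribute an amount independent of $\theta$. The other pairs have codegree $0$, $n/6$ or $n/3$, and the sum of their codegrees does not depend on $\theta$. Exactly $2j\theta(1-\theta)z^2$ of them have codegree $n/6$. Therefore
\[
q(\mathcal H_\theta)=q(\mathcal H_0)-\frac{2j}{81k^2}\,\theta(1-\theta)+o(1).
\]
So for distinct fixed values of $\theta$, all copies of the corresponding $3$-graphs differ in $\Omega(n^3)$ edges. A bounded list of constructions cannot approximate all of them, and so $\xi(\mathcal F)=\infty$.

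Now suppose that none of $\Gamma_{k,2},\dots,\Gamma_{k,k}$ is $\mathcal F$-hom-free. Let $\mathcal H$ be $\mathcal F$-free with $(1-o(1))\mathrm{ex}(n,\mathcal F)$ edges. Let $\mathcal S$ be the Tur\'an $k$-star on $A\cup B$ given by~(b). By Theorem~\ref{THM:removal}, $\mathcal H$ contains $o(n^{k+j+2})$ copies of each $\Gamma_{k,j}$. The same is then true of $\mathcal S$.

Fix $\delta>0$, and consider $a,a'\in A$ whose links in $\mathcal S$ differ in more than $\delta n^2$ pairs. Let $B_1,\dots,B_k$ and $B_1',\dots,B_k'$ be the two partitions of $B$. Up to errors $O(1/n)$, the matrix $(k|B_i\cap B'_{i'}|/|B|)$ is doubly stochastic. By Birkhoff's theorem, a doubly stochastic matrix is a convex combination of permutation matrices.

For large $n$, no coefficient in this combination exceeds $1-\delta/2$. Otherwise the two partitions would agree, up to relabeling, on all but at most $\delta n$ vertices, and the links would differ in at most $\delta n^2$ pairs. So two distinct permutations have coefficients at least $\delta/(2\,k!)$. Relabel the parts so that the first permutation is the identity and the second contains the cycle $(1\,2\,\cdots\,j)$ for some $j\ge2$. Then $|B_i\cap B'_{i'}|=\Omega(n)$ for every cell $(i,i')$ of $\Gamma_{k,j}$. Hence $a$ and $a'$ lie together in $\Omega(n^{k+j})$ copies of $\Gamma_{k,j}$.

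It follows that there are only $o(n^2)$ such pairs $a,a'$. Since $\delta$ was arbitrary, some $a_0\in A$ satisfies
\[
\sum_{a\in A}|L_{\mathcal S}(a)\triangle L_{\mathcal S}(a_0)|=o(n^3).
\]
Thus $\mathcal H$ differs in $o(n^3)$ edges from the Tur\'an $k$-star in which all vertices of $A$ have the same link. This $3$-graph is unique up to isomorphism, so $\xi(\mathcal F)=1$.
\end{proof}

\section{Concluding remarks}

\noindent$\bullet$ If $2/9$ is a non-jump for all triple systems, then there are $3$-graphs whose Lagrangians decrease to $1/27$ (see~\cite{GS26}). By Theorem~\ref{THM:lagrangian}, every $3$-graph with Lagrangian strictly between $1/27$ and $4/81$ contains a homomorphic image of $O_7$. Our argument gives no information about such $3$-graphs, since they need not have a partition as in Lemma~\ref{LEM:partition}.

\medskip
\noindent$\bullet$ We do not know whether $O_7$ can be replaced by the seven-vertex $3$-graph $O_1$. It cannot be replaced by $F_{3,2}=\{123,124,125,345\}$, which is a homomorphic image of $O_1$ and also has Tur\'an density $4/9$~\cite{FPS03}. Indeed, $\pi(\{K_4^-,F_{3,2}\})=5/18$~\cite{FV13}, and this lies strictly between $2/9$ and $8/27$.

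\end{document}
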